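# Generating shrinkers by mean curvature flow: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hoffman, Martín and White proved that three families of shrinkers occur as singularities of the mean curvature flow of compact embedded surfaces: the Platonic and polygonal shrinkers, the genus-$g$ desingularizations of a sphere and a plane, and a family with genus $2g$ and three ends. We give a shorter proof of all three theorems at full strength, including the entropy bounds and the large-genus limits. Topology is controlled by linking numbers, the initial surfaces are given by formulas, and no flow is analysed beyond its first singularity of positive genus.

## 1. The theorems

A *shrinker* is a smooth, properly embedded surface in $\mathbb R^3$ with $\vec H=-x^\perp/2$. Let $d_1>d_2$ be the entropies of the cylinder and the sphere.

We use cylindrical coordinates $(r,\theta,z)$. Write $O$ for the origin, $Z$ for the $z$-axis, and $P=\{z=0\}$. For $g\ge1$ put $n=g+1$, and let $Q_g\subset P$ be the union of the $n$ lines $\sin n\theta=0$. Let $G_g$ be the group generated by the half-turns about these lines and the reflections in the planes $\cos n\theta=0$. It contains the group $\mathbb Z_n$ of rotations about $Z$.

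The following are the main results of [HMW, §§4, 7, 8].

**Theorem A.** *Let $Q$ be the union of $g+1$ rays from $O$, passing through the face centres of a Platonic solid or through $g+1\ge3$ equally spaced points of the equator. There is a shrinker of genus $g$ that has the symmetries of $Q$, is disjoint from $Q$, and occurs as a blowup of the mean curvature flow in $\mathbb R^3$ of a compact smoothly embedded surface contained in $\mathbb R^3\setminus Q$.*

**Theorem B.** *Let $g\ge1$ and $1+d_2<\delta<1+d_1$. Some compact smoothly embedded surface in $S^2\times\mathbb R$ develops a singularity at which every shrinker $\Sigma_g$ has these properties: it is $G_g$-invariant, has genus $g$ and entropy at most $\delta$, meets $P$ exactly in $Q_g$, and $\Sigma_g\setminus P$ has genus zero.*

*For large $g$, $\Sigma_g$ has one end. As $g\to\infty$ it converges to $P\cup\partial B_2$, smoothly and with multiplicity one away from $P\cap\partial B_2$.*

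**Theorem C.** *For all large $g$, some compact smoothly embedded surface in $S^2\times\mathbb R$ develops a singularity at which every shrinker $\Sigma_g$ has these properties: it is $G_g$-invariant, has genus $2g$ and three ends, meets $P$ exactly in $Q_g$, and $\Sigma_g\setminus P$ has genus zero.*

*The entropies are bounded independently of $g$. As $g\to\infty$, $\Sigma_g$ converges to $P$ with multiplicity three. Along a subsequence the convergence is smooth away from one circle.*

### Previous work

Shrinkers as in Theorem A were first constructed by min-max [K1, K2]. The polygonal case was also obtained by flow [IW]. Shrinkers as in Theorem B were constructed by gluing for large $g$ [KKM, N], and by min-max for all $g$ [BNS]. Three-ended shrinkers of genus $2g$ were later also constructed by gluing [SZ].

Asymptotically conical shrinkers can be realized as blowups by [LZ]; see also [CLSZ]. That route needs one of these constructions, control of its ends, and the realization theorem. The only complete proof of Theorems A–C that I know is that of [HMW], together with its companion paper [W5].

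### What is new

The statements are due to [HMW]. The contribution here is the proof, which makes the following replacements.

| In [HMW] | Here |
|---|---|
| A convex-hull argument, and the localized genus monotonicity theorem of [W5] | One linking argument (Lemma 1) |
| An extra symmetry, elliptic regularization with an obstacle, and a boundary regularity theorem | Comparison of two rotations of the level set function (Proposition 4) |
| Surgery, smoothing and area estimates for necks | One equation, (8.1) |
| Oriented Brakke flows and eternal limit flows | The sign of a function at two points (Lemma 5) |
| Connectivity theorems for shrinkers in half-spaces, in balls and outside balls | A count of at most two caps, and a Poincaré inequality (Proposition 3) |
| A proof that all shrinkers at a point have the same genus | Not needed |

I keep several ideas of [HMW]: critical initial surfaces, the use of $S^2\times\mathbb R$, the Angenent torus barrier, the Riemann–Hurwitz count, the parity obstruction, force balancing, and the treatment of ends. They are proved again where they are used.

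## 2. Standard facts

The genus of a disconnected surface is the sum of the genera of its components. Homology, intersection numbers and linking numbers are taken mod 2.

Let $N$ be $\mathbb R^3$ or the product of a round sphere with $\mathbb R$. Let $u_0:N\to\mathbb R$ be continuous and locally constant outside a compact set. Suppose $M=\{u_0=0\}$ is a smooth closed surface across which $u_0$ changes sign. Let $u$ be the viscosity solution of the level set equation with initial value $u_0$, and put $M(t)=\{u(\cdot,t)=0\}$. Solutions obey the comparison principle and inherit symmetries [ES, I].

**(F1) Structure of the flow** [BK, Br, CHH, W1]. There is a time $T=T(M)\in(0,\infty]$ with the following properties.

- Up to time $T$, $M(t)$ is the support of the unique unit-regular cyclic Brakke flow starting from $M$.
- Almost every $t<T$ is a regular time. At regular times $u$ changes sign across $M(t)$, and the genus of $M(t)$ is nonincreasing.
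- Each tangent flow at a point $(p,t)$ with $0<t\le T$ is given by a multiplicity-one shrinker. It is the smooth limit of $(t-t_i)^{-1/2}(M(t_i)-p)$ for some regular times $t_i\uparrow t$.
- These shrinkers have genus zero if $t<T$. If $T<\infty$, some shrinker at time $T$ has positive genus.

The paper [BK] is written for $\mathbb R^3$ and notes the extension to $3$-manifolds at the end of its §1.2. We use it in the same generality as [HMW] does.

Disjoint handles add to the genus, so (F1) implies:

> **(2.1)** If a shrinker of positive genus occurs at $(p,t)$, the orbit of $p$ under the symmetries of $M$ has at most $\operatorname{genus}(M)$ points.

**(F2) Shrinkers.** Shrinkers are connected [CM2]. Those of genus zero are planes, the sphere of radius $2$, and cylinders of radius $\sqrt2$ [Br]. The entropy of a shrinker equals its Gaussian area [CM1].

**(F3) Local regularity** [W3]. There is $\varepsilon_0>0$ such that points of Gaussian density less than $1+\varepsilon_0$ are regular, and shrinkers of entropy less than $1+\varepsilon_0$ are planes. Convergence of unit-regular flows is smooth near each regular multiplicity-one point of the limit.

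We use this in the following form. Suppose $M_i\to M$ as measures, where either $M$ is smooth and closed, or $M$ is a plane and the ambient metrics converge smoothly to the Euclidean metric. Then, for $0<t<T(M)$, a subsequence of the Brakke flows converges to the flow of a union of components of $M$, smoothly near regular points. (For a plane, $T=\infty$.)

Indeed, for small $t>0$ the limit lies in $M(t)$ by avoidance, and has density less than $1+\varepsilon_0$ by monotonicity. So it is open and closed in the flow of $M$. Uniqueness handles later times. A component cannot be lost if it contains a point that lies on every $M_i(t)$ for a fixed time.

**(F4) Loops** [W1, Theorem 1 and §5]. Every loop in $\{u\neq0\}\cap(N\times[0,t])$ is homotopic in that set to a loop at time $0$.

**(F5) Compactness** [W4, Theorem 1.1]. A sequence of properly embedded minimal surfaces in a $3$-manifold, with locally bounded area and genus, subconverges to a smooth embedded minimal surface with multiplicity. The convergence is smooth off a discrete set. This applies to shrinkers, which are minimal for the metric $e^{-|x|^2/4}\delta_{ij}$.

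## 3. Where genus can concentrate

Linking numbers in the complement of a flow are also used in [CS].

**Lemma 1.** *Let $Q\subset N$ be closed. Assume one of the following.*

*(a) $u\ge0$ on $Q$ at all times, and $H_1(\{u_0<0\})\to H_1(N\setminus Q)$ is injective.*

*(b) $u=0$ on $Q$ at all times, and $M\setminus Q$ has genus zero.*

*Then every shrinker at a point $(p,t)$ with $p\notin Q$ and $t\le T$ has genus zero.*

*Proof.* Topologically, $N$ is $\mathbb R^3$ or $\mathbb R^3$ minus a point, so linking numbers are defined.

Suppose the lemma fails. Then at some regular time there are two loops of the surface that cross once and lie in a ball $B$ disjoint from $Q$. One of the two push-offs of the first loop links the second. Push the second loop to the other side. This gives loops $a\subset B\cap\{u<0\}$ and $b\subset B\cap\{u>0\}$ with $\operatorname{lk}(a,b)=1$.

By (F4), move them to loops $a_0,b_0$ at time $0$. The two homotopies are disjoint in spacetime, since $u$ has opposite signs on them. Hence $\operatorname{lk}(a_0,b_0)=1$.

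In case (a), the homotopy of $a$ avoids $Q$. So $a_0$ bounds in $N\setminus Q$, and therefore in $\{u_0<0\}$. Then it cannot link $b_0$.

In case (b), both homotopies avoid $Q$. So $a_0$ and $b_0$ bound chains $D_a,D_b$ in $N\setminus Q$, which we take transverse to $M$. The cycles $\alpha=D_a\cap M$ and $\beta=D_b\cap M$ lie in $M\setminus Q$. Also $\beta$ is homologous to $b_0$ in $\{u_0\ge0\}$, a set disjoint from $a_0$. Their intersection number in $M$ is therefore
$$\alpha\cdot\beta=D_a\cdot\beta=\operatorname{lk}(a_0,\beta)=\operatorname{lk}(a_0,b_0)=1 .$$
This is impossible in a surface of genus zero. ∎

## 4. Proof of Theorem A

Let $G\subset O(3)$ be the symmetry group of $Q$.

**The initial surface.** Let $\Gamma\subset S^2$ be the radial projection of the edges of the solid. In the polygonal case, let $\Gamma$ consist of the meridians midway between consecutive rays.

On each face of $S^2\setminus\Gamma$ put $h=c\prod_j\langle x,\nu_j\rangle$, where the $\nu_j$ are the inward unit normals of its sides. Since $\log h$ is strictly concave, the centre of the face is the only critical point of $h$. Choose $c$ so that $h=1$ there. Define
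$$\Phi(x)=(\log|x|)^2+\frac{e^{-1/h}}{1-h},\qquad h=h(x/|x|).$$
This function is smooth, proper and $G$-invariant on $\mathbb R^3\setminus Q$. It vanishes exactly on $\Gamma$ and has no other critical points. So for each $s>0$ the inclusion of $\{\Phi<s\}$ in $\mathbb R^3\setminus Q$ is a homotopy equivalence. The surface $\{\Phi=s\}$ is the double of a sphere with $g+1$ holes, and has genus $g$.

Take a small Angenent torus [A] in $\mathbb R^3\setminus Q$ that shrinks to a point of $Q$. Let $\ell$ exceed the maximum of $\Phi$ on it. Let $v$ be the level set solution with initial value $\min(\Phi,\ell)$, extended by $\ell$ on $Q$. Put
$$s=\min_{Q\times[0,\infty)}v .$$
The minimum exists because $v=\ell$ outside a compact subset of spacetime. The torus shows that $s<\ell$. Also $s>0$, because $\Gamma$ has zero area and so vanishes instantly under level set flow [ES, III].

Set $u=v-s$, so that $M=\{\Phi=s\}$. Let $t_0>0$ be the first time at which $M(t)$ meets $Q$, say at $p$. Lemma 1(a) and (F1) give $t_0\le T$. Let $\Sigma$ be a shrinker at $(p,t_0)$.

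**The contact is at the origin.** First, $\Sigma$ misses the tangent cone $Q_p$ of $Q$ at $p$. For suppose $x\in\Sigma\cap Q_p$. The rescaled surfaces converging to $\Sigma$ have a unique point nearest to $x$. That point is fixed by all elements of $G$ fixing $p$ and $x$, so it lies on $Q_p$. This contradicts the choice of $t_0$.

Suppose $p\ne O$. Its orbit has $g+1$ points, so $\Sigma$ has genus zero by (2.1). As $\Sigma$ misses the line $\mathbb Rp$, it is the cylinder about that line. Shortly before $t_0$ we can therefore place an Angenent torus centred at $p$ around the neck, on the opposite side of $M(t)$ from $p$. Since $u(p,t)>0$, we have $u<0$ on this torus. The torus shrinks to $p$, so $u$ later becomes negative at $p$. This contradicts the definition of $s$.

Thus $p=O$. The shrinker $\Sigma$ is $G$-invariant, misses $Q$, and has genus at most $g$. Its genus is positive, since every shrinker of genus zero meets $Q$.

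**The genus is $g$.** The group $G$ is generated by the reflections in the walls $W_1,W_2,W_3$ of a fundamental cone $\Delta$. Label them so that $W_1\cap W_2\subset Q$. If $Y\subset\Delta$ is connected, the components of $GY$ correspond to the cosets of the subgroup generated by the reflections in the walls that $Y$ meets. In particular, the connected surface with corners $\Psi=\Sigma\cap\Delta\cong\Sigma/G$ meets all three walls.

Join $W_1$ to $W_2$ by an embedded arc $\gamma\subset\Psi$ that avoids corners and otherwise avoids the walls. Then $G\gamma$ consists of $g+1$ disjoint circles, one around each ray. Any $g$ of them are independent in $H_1(\mathbb R^3\setminus Q)$. The set $\Psi\setminus\gamma$ has at most two components, and each meets $W_1$ and $W_2$.

Suppose one component $Y$ misses $W_3$. Then $GY$ has $g+1$ components, each bounded by a single circle of $G\gamma$. So each circle separates $\Sigma$, and $\Sigma\setminus G\gamma$ still has positive genus. By smooth convergence, some regular $M(t)\subset\mathbb R^3\setminus Q$ contains $g$ disjoint, homologically independent circles whose complement has positive genus. This contradicts $\operatorname{genus}M(t)\le g$.

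Hence every component meets $W_3$. The $g+1$ circles then cut $\Sigma$ into at most two pieces, so $\operatorname{genus}\Sigma\ge g$. ∎

## 5. Topology of $G_g$-invariant surfaces

From now on $Q=Q_g$. A *parallel* of a $G_g$-invariant surface is a $\mathbb Z_n$-invariant simple closed curve in its interior that lies in $\{z>0\}\setminus Z$. The count in part (a) below follows [BNS, HMW].

**Lemma 2.** *Let $S\subset\overline{B_\rho}$ be a compact, connected, embedded, $G_g$-invariant surface that meets $\partial B_\rho$ transversally along $\partial S$. Assume $S\cap P=Q\cap\overline{B_\rho}$ and $\operatorname{genus}S\le2g$. Then:*

*(a) $\operatorname{genus}S=kg$ with $k\in\{0,1,2\}$.*

*(b) $S\setminus Q$ has genus zero.*

*(c) Every parallel separates $S$. Call the side not containing $Q$ its cap. At most $k$ caps can be pairwise disjoint.*

*Proof.* If a boundary circle meets $Q$, a half-turn exchanges its two sides in $\partial B_\rho$, so it bisects the area of $\partial B_\rho$. Two such circles would intersect, so there is only one. Every boundary circle either winds once about $Z$ and is $\mathbb Z_n$-invariant, or has winding number zero and trivial stabilizer in $\mathbb Z_n$.

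Collapse each boundary circle to a point, obtaining a closed surface $\hat S$. The group $\mathbb Z_n$ preserves its orientation, as one sees at $O$, and acts freely away from its fixed points. Two fixed points lie on the image of $Q$. Let $k$ be the number of the others in $\{z>0\}$; there are as many in $\{z<0\}$.

In $\hat S/\mathbb Z_n$, the image of $Q$ is a circle separating two homeomorphic halves. So the quotient has even genus $h$. The Riemann–Hurwitz formula gives
$$\operatorname{genus}S=nh+kg .$$
As $2n>2g$, we get $h=0$ and $k\le2$. This proves (a). It also shows that the upper half of $\hat S$ is a cyclic cover of an open disc with $k$ branch points.

A parallel projects to a simple closed curve in this disc. That curve encloses a branch point, because its preimage is connected. This proves (c).

Part (b) is clear if $k\le1$, so let $k=2$. Remove from $S$ small invariant discs about the points of $S\cap Z$. Six boundary circles now wind about $Z$. Their winding numbers $\pm1$ sum to zero by Stokes' theorem. A half-turn reverses both $d\theta$ and the orientation of $S$, so the two lower signs equal the two upper signs. The two upper signs are therefore opposite, and the monodromies at the two branch points cancel. The cover thus extends to a cyclic cover of the sphere with two branch points, which is a sphere. ∎

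Let $\mathcal S_g$ be the class of $G_g$-invariant shrinkers $\Sigma$ with $\Sigma\cap P=Q$ and genus at most $2g$. Exhausting $\Sigma$ by the components of $\Sigma\cap\overline{B_\rho}$ through $O$ shows that (a)–(c) hold for $\Sigma$. By (F2), $k\neq0$. The other components of $\Sigma\cap B_\rho$ miss $Q$, so $\Sigma\cap B_\rho$ always has genus $0$, $g$ or $2g$.

## 6. Large-genus limits

**Proposition 3.** *Let $\Sigma_g\in\mathcal S_g$ be a sequence with $g\to\infty$ and bounded entropy. A subsequence converges as varifolds, and smoothly away from one circle in $P$, to one of the following.*

*(i) $3P$. In this case $\Sigma_g$ has genus $2g$ and three ends for large $g$.*

*(ii) $P+\partial B_2$. In this case $\Sigma_g$ has one end for large $g$.*

*(iii) $P+\{r=\sqrt2\}$.*

*In (ii) and (iii), the circle is the intersection of the two surfaces.*

*Proof.* We pass to subsequences freely. The limit $V$ is stationary for the shrinker metric and rotationally invariant, and its support contains $P$. On any shrinker,
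$$\mathcal Lz=-\tfrac12z,\qquad \mathcal L=\Delta-\tfrac12x\cdot\nabla .$$
When (F5) is applied to $\mathbb Z_n$-invariant pieces of $\Sigma_g$ of genus zero, the exceptional set is discrete and rotationally invariant. It therefore lies in $Z$.

**Step 1: exceptional circles.** The function $\rho\mapsto\operatorname{genus}(\Sigma_g\cap B_\rho)$ has at most two jumps. Let the jump radii converge in $[0,\infty]$. In any compact shell avoiding the limit radii, $\Sigma_g$ has genus zero for large $g$. So does $\Sigma_g\setminus P$.

By (F5), $\operatorname{spt}V\setminus P$ is smooth and embedded, and the convergence is smooth away from $Z$ and at most two circles in $P$. Choose the subsequence so that there are as few of these *exceptional circles* as possible.

Over an annulus of revolution where the convergence is smooth, $\Sigma_g$ is an ordered stack of $\mathbb Z_n$-invariant graphs, which we call *sheets*. Over an annulus in $P$ the half-turns reverse the order, so only the middle sheet meets $Q$.

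**Step 2: junctions.** The profile of $V$ in the half-plane $\{r>0\}$ is stationary for the metric $r^2e^{-(r^2+z^2)/2}(dr^2+dz^2)$. It has locally finite length and consists of geodesics away from the exceptional points. So in a small geodesic disc about such a point it is a finite union of radii. Rotate this disc to get a solid torus $U$ about the exceptional circle $C$.

The *junction* $J_g$ is the component of $\Sigma_g\cap U$ containing $Q\cap U$. Its boundary consists of two middle circles, some number $a$ of parallels, and their images under a half-turn. Let $\vartheta_1,\dots,\vartheta_a\in[0,\pi]$ be the angles of the radii corresponding to these parallels. The limit of $J_g$ is stationary in the interior of $U$, so
$$\cos\vartheta_1+\dots+\cos\vartheta_a=0. \tag{6.1}$$

If $a=0$, then $J_g$ converges smoothly by Allard's theorem, and the rest of $\Sigma_g\cap U$ does so by (F5). Then $C$ would not be exceptional. Hence $a\ge1$.

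The union of $Q$ and the interiors of the junctions is connected. So the caps of all these parallels point away from the junctions and are pairwise disjoint. Summing over the junctions, Lemma 2(c) gives
$$\sum a\le \operatorname{genus}(\Sigma_g)/g\le2. \tag{6.2}$$

**Step 3: non-horizontal radii.** Suppose $0<\vartheta_i<\pi$. Let $S_i$ be the component of $\operatorname{spt}V\cap\{z>0\}$ containing that radius. The corresponding caps have genus zero. By (F5), away from their boundary they converge to a smooth surface in $\{z\ge0\}$, which contains all of $S_i$ beyond $\partial U$. By the strong maximum principle, this part of $S_i$ has no limit point in $P$. Thus $S_i\cup C$ is a properly embedded disc or annulus with boundary $C$.

By (6.1) and (6.2), the same junction has an angle $\vartheta_j=\pi-\vartheta_i$, with $j=i$ if $a=1$. So $S_i$ and the reflection of $S_j$ in $P$ fit together along $C$ to form a shrinker of genus zero. By (F2), $S_i$ is the upper half of $\partial B_2$ or of $\{r=\sqrt2\}$.

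These two surfaces cross in $\{z>0\}$, so they cannot both occur.

Nor can $S_i$ have multiplicity two or more. The normalized difference of two sheets would converge to a positive solution of $Lf=0$ on $S_i\setminus Z$, where $L=\mathcal L+|A|^2+\frac12$. A point has zero capacity, so $S_i$ would be stable. But $z$ vanishes on $\partial S_i$ and satisfies $Lz=\frac12z$, so $S_i$ is unstable.

So at most one of the angles is non-horizontal. By (6.1) and (6.2), three cases remain. In each we define a varifold $V_0\le V$:

- There is no junction. Put $V_0=P$.
- There is one junction, with angles $0$ and $\pi$. Put $V_0=3P$.
- There is one junction, with the single angle $\pi/2$. Let $V_0$ be $P$ plus the sphere or cylinder.

**Step 4: $V=V_0$.** Let $\Omega=\{\rho^{-1}<|x|<\rho\}$ with $\rho$ large. The convergence is smooth along $\operatorname{spt}V_0\cap\overline\Omega$ outside $U$. (At the poles of the sphere, use multiplicity one and Allard's theorem.)

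Follow the sheets leaving the junction, or the middle sheet if there is no junction. This shows that the component of $\Sigma_g\cap\Omega$ containing $Q\cap\Omega$ converges to $V_0$ in $\Omega$.

On the other components $z\ne0$. Integration by parts over them gives, for $\phi\in C_c^\infty(\Omega)$,
$$\int\big(|\nabla\phi|^2-\tfrac12\phi^2\big)e^{-|x|^2/4}=\int z^2\,|\nabla(\phi/z)|^2e^{-|x|^2/4}\ge0 .$$
Hence, for all $\phi\in C_c^\infty(\mathbb R^3\setminus\{O\})$,
$$\int\phi^2e^{-|x|^2/4}\,d\|V-V_0\|\le2\int|D\phi|^2e^{-|x|^2/4}\,d\|V\| .$$
Let $\phi\to1$, using a logarithmic cutoff at $O$ and a linear one at infinity. The right side tends to zero because $V$ has bounded area ratios. So $V=V_0$.

The case $V=P$ is impossible, since the entropies would tend to $1$ and $\Sigma_g$ would be a plane. In cases (ii) and (iii), Allard's theorem gives smooth convergence away from $C$.

**Step 5: the triple plane.** If $V=3P$, then (6.2) gives genus $2g$. Take $\rho$ small or large. Then $\Sigma_g\cap\partial B_\rho$ consists of three circles. The upper one is a parallel whose cap points away from the junction, and this cap lies in $\{z>0\}$. The lower circle behaves symmetrically.

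So the three circles lie in different components of $\Sigma_g\cap\overline{B_\rho}$ if $\rho$ is small, and of $\Sigma_g\setminus B_\rho$ if $\rho$ is large. Each of these components converges with multiplicity one. In particular, the convergence is smooth at $O$, by Allard's theorem.

**Step 6: ends.** In cases (i) and (ii), fix a large $\rho$. Then $\Sigma_g\setminus B_\rho$ has three components or one, respectively. Each component $E_g$ converges to $P\setminus B_\rho$ with multiplicity one.

The flows $\sqrt{-t}\,E_g$, $-1\le t<0$, have no boundary in $\{|x|>\rho\}$ and converge there to the static plane. By the local curvature estimate of [W3], the convergence is smooth on $\{2\rho\le|x|\le3\rho\}$, uniformly for $-\frac12\le t<0$. So for large $g$, the function $|x|$ has no critical point on $E_g$ outside $B_{3\rho}$. It has none inside, by smooth convergence. Thus $E_g$ is an annulus with one end. ∎

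## 7. Symmetric flows in $S^2\times\mathbb R$

Let $N_R=(\mathbb R^2\cup\{\infty\})\times\mathbb R$, with metric
$$(1+r^2/4R^2)^{-2}(dr^2+r^2d\theta^2)+dz^2 .$$
This is $S^2(R)\times\mathbb R$. Dilation by $\lambda$ is a homothety from $N_R$ to $N_{\lambda R}$, so it suffices to prove Theorems B and C in some $N_R$.

In $N_R$, the symbols $P$ and $Q$ denote closures. We call $O$ and $(\infty,0)$ the *poles*. Regarding $N_R$ as a subset of $\mathbb R^4$, put
$$F_{p,t}(M)=\frac1{4\pi t}\int_Me^{-|y-p|^2/4t}\,dy,\qquad \mathcal F(M)=\sup\{F_{p,t}(M): p\text{ a pole},\ t>0\}.$$
At a pole, $F_{p,t}(P)=1-e^{-R^2/t}$, so $\mathcal F(P)=1$.

Call a smooth, closed, connected surface $M=\{u_0=0\}\subset N_R$ *admissible* if:

1. $M\cap P=Q$, $M\setminus Q$ has genus zero, and $\operatorname{genus}M\le2g$.
2. $u_0=w(r,z,\sin n\theta)$, where $w(r,z,y)$ is nonincreasing in $y$, equals $1$ for large $z$, and satisfies $w(r,-z,-y)=-w(r,z,y)$.

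Then $u$ is even under the reflections of $G_g$ and odd under its half-turns about the lines of $Q$. In particular $Q\subset M(t)$ for all $t$. The isometry $r\mapsto4R^2/r$ exchanges the poles and preserves admissibility.

**Proposition 4.** *Let $M\subset N_R$ be admissible.*

*(a) For $t<T$ the poles are regular points with horizontal tangent plane. Hence the sign of $u(\cdot,t)$ just above $O$ does not depend on $t$.*

*(b) If $T<\infty$, there is a pole $p$ such that every shrinker at $(p,T)$ belongs to $\mathcal S_g$, has genus at most $\operatorname{genus}M$, and has entropy at most $e^{T/R^2}F_{p,T}(M)$.*

*(c) For each $\tau>0$ there is $\beta=\beta(\tau)>0$ with the following property. Suppose $M\subset\{|z|\le\beta R\}$, $\operatorname{area}M\le(4\pi+\beta)R^2$, and $T>\tau R^2$. Then $M(\tau R^2)$ is a smooth graph over $P$, and $T=\infty$.*

*Proof.* (a) The only shrinker of genus zero that contains $Q$ is $P$.

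(b) Some shrinker at a point $(p,T)$ has positive genus. By Lemma 1(b), $p\in Q$. Points of $Q$ other than the poles have orbits of size $2n>2g$. So $p$ is a pole, by (2.1).

Every shrinker $\Sigma$ at this singular point is nonflat and $G_g$-invariant, contains $Q$, and has genus at most that of $M$. In $\mathbb R^4$ the flow has a forcing term of size at most $2/R$, so the entropy bound follows from Huisken's monotonicity formula [W2, §11].

It remains to show that $\Sigma\cap P=Q$. We first prove that $u$ does not change sign in any sector of $P\setminus Q$. The argument is a level set version of the angular monotonicity used for smooth flows in [IW].

Let $W=\{|\theta|\le\pi/2n\}$ and $0<h<\pi/2n$. Put
$$u_\pm(r,\theta,z,t)=u(r,\theta\pm h,z,t).$$
By mirror symmetry, $u_+=u_-$ on $\partial W$. At time $0$ we have $u_+\le u_-$ in $W$, because there
$$\sin n(\theta+h)-\sin n(\theta-h)=2\cos n\theta\,\sin nh\ge0 .$$
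For $c>0$, consider the function equal to $\max(u_+-c,u_-)$ in $W$ and to $u_-$ elsewhere. It is a subsolution with the same initial value as $u_-$. By comparison, $u_+\le u_-$ in $W$ at all times.

On $\{\theta=z=0\}$ we have $u_+=-u_-$. So $u(r,h,0,t)\le0$, and the claim follows by symmetry.

On $\Sigma$, the function $z$ is a nonzero solution of $\mathcal Lz=-z/2$. Its zero set is thus a network of curves, on which $\nabla z$ vanishes only at isolated points. If $\Sigma$ met $P\setminus Q$, it would therefore cross it transversally somewhere. So would some regular $M(t)$, and $u$ would change sign in a sector.

(c) Scale so that $R=1$, and take a sequence $M_i$ satisfying the hypotheses with $\beta_i\to0$. Each $M_i$ separates the two ends of $N_1$, so it projects onto $P$. The area and height bounds then force $M_i\to P$ as measures. By (F3), $M_i(\tau)$ is a smooth graph for large $i$. It has genus zero, so $T=\infty$ by (F1). ∎

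Let $q$ be the point with Cartesian coordinates $(4,0,4)$.

**Lemma 5.** *Let $M_i\subset N_{R_i}$, with $R_i\to\infty$, be dilates of regular time slices of admissible flows with $T=\infty$. The value of $g$ may depend on $i$. The following cannot all hold:*

- *$M_i\to P$ as measures on $\mathbb R^3$;*
- *$M_i$ misses the ball $B_3(q)$;*
- *the segment $(O,q]$ meets $M_i$ exactly once, and transversally.*

*Proof.* Suppose they hold. Restart the flows from $M_i$, with level set functions $u_i$. At time $0$, the sign of $u_i$ at $q$ is opposite to its sign just above $O$.

For large $i$ neither sign changes during $[0,1]$. At $q$ this follows by avoidance with a shrinking sphere, and above $O$ it is Proposition 4(a). But $M_i(1)\to P$ smoothly with multiplicity one, by (F3). So the two signs agree at time $1$. ∎

## 8. The initial surfaces

Put $X=r^2+z^2-1$. Our surfaces are the closures in $N_R$ of
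$$zf=\psi,\qquad \psi=\frac{\varepsilon^3\,\eta(r)\sin n\theta}{1+\kappa\,(X^2+\cos^2n\theta)}. \tag{8.1}$$
There are two cases.

- **Case B:** $f=X$ and $\kappa=0$.
- **Case C:** $f=X^2-z^2-\sigma$. Here $\sigma_1\in(0,1)$ is fixed, and $(\sigma,\kappa)$ ranges over the connected path
$$I_\varepsilon=\big(\{-\varepsilon^2\}\times[0,\infty)\big)\cup\big([-\varepsilon^2,\sigma_1]\times\{0\}\big).$$

In Case C, the set $\{f=0\}$ consists of two topological spheres in $B_2$. For $0<\sigma<1$ they are nested and cross $P$ transversally. For $\sigma=0$ both pass through the unit circle of $P$. For $\sigma=-\varepsilon^2$ one lies above $P$ and the other below it.

Call the circles $\{z=f=0\}$ *crossing circles*. Choose a smooth $\eta:(0,\infty)\to(0,1]$ that equals $1$ near all of them and vanishes to infinite order at $0$ and $\infty$.

**Lemma 6.** *Fix $g,R,\sigma_1,\eta$. For small $\varepsilon>0$ the surfaces (8.1) are admissible. They have genus $g$ in Case B. In Case C they have genus $2g$ and vary continuously along $I_\varepsilon$ in the smooth topology.*

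*In each of the following limits they converge to the corresponding set $P\cup\{f=0\}$ as measures, and smoothly near the poles:*

*(a) $\varepsilon\to0$, with $\sigma$ convergent in Case C;*

*(b) $\kappa\to\infty$, with $\varepsilon$ fixed and small.*

*Proof. Convergence.* Since $|\psi|\le\varepsilon^3$, in limit (a) the surfaces approach $\{zf=0\}$. Away from the crossing circles, $d(zf)\ne0$ on this set and $\psi\to0$ smoothly near it. This is uniform in $\kappa$: if $\kappa>0$ then $\sigma\to0$, and $X\neq0$ on the limit set away from the unit circle. At $r=\infty$, write the equation as $z=\psi/f$. So the convergence is smooth away from the crossing circles.

In limit (b), $\psi\to0$ smoothly away from the arcs $\{X=\cos n\theta=0\}$. The surfaces approach these arcs only near the unit circle.

Where $\eta=1$, the surfaces lie in algebraic surfaces of degree bounded in terms of $n$. By Crofton's formula, their area in a ball of radius $\rho$ there is at most $C(n)\rho^2$. So no area concentrates on the circles or arcs. This gives convergence as measures in both limits.

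*Smoothness.* We must check that $H=zf-\psi$ has no critical zero near the crossing circles. There $\eta=1$, and $(X,z,\theta)$ are coordinates. As a function of $y=\sin n\theta$, $\psi$ is odd with positive derivative. So at a critical zero $\cos n\theta=0$, and by symmetry we may take $\sin n\theta=1$.

In Case B, $H_X=0$ gives $z=0$, and then $H\ne0$.

In Case C, $H_z=0$ reads $X^2-3z^2=\sigma$. Then $H=0$ becomes $2z^3=\varepsilon^3/(1+\kappa X^2)$, so $z>0$. Next,
$$H_X=2X\Big(z+\frac{\varepsilon^3\kappa}{(1+\kappa X^2)^2}\Big)=0$$
gives $X=0$. Thus $\sigma=-3\cdot2^{-2/3}\varepsilon^2<-\varepsilon^2$, which does not occur on $I_\varepsilon$.

*Genus.* The topology is constant along $I_\varepsilon$, so in Case C take $(\sigma,\kappa)=(\sigma_1,0)$. Then $\{f=0\}$ consists of $k$ spheres transverse to $P$, with $k=1$ in Case B and $k=2$ in Case C.

Near each crossing circle use the coordinates $(z,f,\theta)$. Two crossing annuli are replaced there by the connected surface $zf=\varepsilon^3\sin n\theta$. Its Euler characteristic is $-2n$, because the critical points of $\theta$ on it are $2n$ saddles. So $M$ is connected, $\chi(M)=2+2k-2nk$, and the genus is $kg$.

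*Admissibility.* Let $u_0$ be $H/(1+r^2)^k$, truncated to $[-1,1]$. It has the required form, and clearly $M\cap P=Q$. Outside $B_3$ the surface is a graph. So Lemma 2(b), applied to $M\cap\overline{B_3}$, shows that $M\setminus Q$ has genus zero. ∎

The surfaces lie in a fixed compact set. Convergence as measures, with smooth convergence near the poles, therefore gives:

> **(8.2)** In both limits, $F_{p,t}$ converges uniformly in $t>0$ at each pole $p$.

The sets $\{f=0\}$ have uniformly bounded area and lie in $B_2$. So for any $\tau$, the area and height hypotheses of Proposition 4(c) hold for all our surfaces if $R$ is large and then $\varepsilon$ is small.

## 9. Proofs of Theorems B and C

### Proof of Theorem B

Choose $\tau>0$ with $e^\tau(1+d_2)<\delta$. As $R\to\infty$, $\mathcal F(\{X=0\})\to d_2$. So we can take $R$ large, and then $\varepsilon$ small, such that the Case B surface $M$ satisfies $e^\tau\mathcal F(M)<\delta$ and the area and height hypotheses of Proposition 4(c).

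Initially $u<0$ just above $O$. If $M(\tau R^2)$ were a graph, $u$ would be positive just above $O$ at that time. Parts (a) and (c) of Proposition 4 therefore give $T\le\tau R^2$.

By part (b), every shrinker $\Sigma_g$ at the singular pole lies in $\mathcal S_g$, has genus at most $g$, and has entropy less than $\delta$. By Section 5 its genus is exactly $g$, and $\Sigma_g\setminus P$ has genus zero.

Now let $g\to\infty$ and apply Proposition 3 to any subsequence. The genus excludes (i). The bound $\delta<1+d_1$ excludes (iii). So (ii) holds for the whole sequence. ∎

### Proof of Theorem C

Use Case C. Fix $R\ge1$ so large that Proposition 4(c) applies with $\tau=1$ whenever $\varepsilon$ is small. Then at each point of $I_\varepsilon$, either $T\le R^2$ or $T=\infty$.

By Crofton's formula, the quartics $\{f=0\}$ have uniformly bounded area ratios. By (8.2), there is a constant $\Lambda$, independent of $g$ and $\sigma_1$, such that $\mathcal F\le\Lambda$ along $I_\varepsilon$ once $\varepsilon$ is small. Fix $g$.

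**Claim 1.** *We can choose $\sigma_1$ so that $T<\infty$ at $(\sigma_1,0)$ for all small $\varepsilon$.*

Let $\sigma_1\to1$ and dilate by $(1-\sigma_1)^{-1/4}$. Since
$$f=1-\sigma_1-2|x|^2-z^2+|x|^4,$$
the inner sphere of $\{f=0\}$ is close to an ellipsoid of size comparable to $(1-\sigma_1)^{1/2}$. After dilation it collapses to $O$, while the outer sphere goes to infinity.

So the dilates of $P\cup\{f=0\}$ have the three properties listed in Lemma 5. By Lemma 6, so do the dilates of the surfaces (8.1), if $\varepsilon$ is small enough depending on $\sigma_1$. If the claim failed, these surfaces could be chosen with $T=\infty$, contradicting Lemma 5.

Fix such a $\sigma_1$, and then a small $\varepsilon$.

**Claim 2.** *$T=\infty$ for large $\kappa$.*

Suppose $T_i<\infty$ for surfaces $M_i$ with $\kappa_i\to\infty$. By Lemma 6(b), they converge as measures to a disjoint union of three smooth spheres, one of which is $P$.

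By Proposition 4(b) and (F3), $e^{T_i/R^2}F_{p,T_i}(M_i)\ge1+\varepsilon_0$ at some pole $p$. By (8.2), the times $T_i$ are therefore bounded away from $0$.

Now (F3) shows that, for a small fixed $t>0$ and some large $i$, $M_i(t)$ is a smooth union of spheres. No singularity of positive genus can occur afterwards. This contradicts $T_i<\infty$.

**Claim 3.** *The set $\{T<\infty\}$ is closed in $I_\varepsilon$.*

Suppose $M_i\to M$ smoothly, with $T(M_i)\le R^2$ and $T(M)=\infty$. The singular points given by Proposition 4(b) accumulate at some $(p,t)$, where $p$ is a pole and $0<t\le R^2$. By Proposition 4(a), this is a regular point of the flow of $M$. That contradicts (F3).

**Conclusion.** The path $I_\varepsilon$ is connected. So it contains a surface $M_g$ with $T<\infty$ that is a smooth limit of surfaces with $T=\infty$. Exchanging the poles if necessary, assume that the pole given by Proposition 4(b) is $O$.

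Let $\Sigma_g$ be any shrinker at $(O,T)$. It lies in $\mathcal S_g$ and has entropy at most $e\Lambda$. By Section 5, $\Sigma_g\setminus P$ has genus zero.

By (F3), every regular time slice of the flow of $M_g$ before $T$ is a smooth limit of regular time slices of admissible flows with $T=\infty$. Hence $\Sigma_g$ is a smooth, multiplicity-one limit of dilates of such slices, with dilation factors tending to infinity.

Apply Proposition 3 to any sequence of these shrinkers with $g\to\infty$. Suppose the limit $V$ is (ii) or (iii). As $\lambda\to0$, the dilates $\lambda V$ converge to $P$ as measures and miss the closure of $B_3(q)$. They meet $(O,q]$ exactly once, transversally. Moreover, $\lambda\Sigma_g\to\lambda V$ smoothly and with multiplicity one near $[O,q]$. A diagonal sequence of the dilated time slices then has all three properties in Lemma 5, which is impossible.

So every such sequence has a subsequence satisfying (i). It follows that, for all large $g$, every shrinker at the singularity has genus $2g$ and three ends. It also follows that $\Sigma_g\to3P$, and that along a subsequence the convergence is smooth away from one circle. ∎
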